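\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}

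\begin{document}
\begin{frontmatter}

\title{Polynomial endomorphisms of the 2-adic ring $C^*$-algebra\\ and superrigidity for dilation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all polynomial homomorphisms between the $C^*$-algebras $\Q_A$ of integer dilation matrices. These are the $*$-homomorphisms that send the generators to $*$-polynomials in the generators. We assume neither invertibility, nor gauge equivariance, nor any compatibility with Cartan subalgebras. Up to conjugacy, each such homomorphism is given by a weighted composition operator on a finite union of torsion cosets. A nonzero one from $\Q_A$ to $\Q_B$ exists exactly when some positive powers of $A$ and $B$ are conjugate over $\mathbb{Q}$.

For the $2$-adic ring $C^*$-algebra $\Q_2$ we obtain a complete set of invariants. Every polynomial endomorphism has finite index, and every polynomial automorphism is a product of an inner automorphism, a gauge automorphism and a power of the flip-flop. We also solve the extension problem of Aiello, Conti and Rossi for all localized endomorphisms of the Cuntz algebra $\cO_2$, by listing those that extend to $\Q_2$.
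\end{abstract}

\begin{keyword}
2-adic ring $C^*$-algebra \sep dilation matrix \sep endomorphism \sep extension \sep superrigidity \sep Cartan subalgebra
\MSC[2020] 46L05 \sep 46L40
\end{keyword}
\end{frontmatter}

\section{Introduction}

The endomorphisms of the Cuntz algebra $\cO_n$ are parametrized by its unitaries \cite{Cun80}. Much of their theory concerns the unitaries that are polynomials in the generators. These give the Bogolubov automorphisms, the permutative and localized endomorphisms, and the endomorphisms coming from the Higman--Thompson groups; see the survey \cite{ACR21}. No classification of this algebraic class is known.

The $2$-adic ring $C^*$-algebra $\Q_2$ \cite{LL12} is generated by a unitary $u$ and an isometry $s$ with $su=u^2s$ and $ss^*+uss^*u^*=1$. It contains $\cO_2=C^*(s_1,s_2)$, where $s_1=us$ and $s_2=s$. Aiello, Conti and Rossi have studied it in a series of papers, guided by the expectation that it is much more rigid than $\cO_2$. Two problems run through this work. The first is to describe the endomorphisms and automorphisms of $\Q_2$ modulo inner automorphisms. The second, the \emph{extension problem}, is to decide which endomorphisms of $\cO_2$ extend to $\Q_2$. The latter has been solved for Bogolubov automorphisms \cite{ACR18}, for localized diagonal automorphisms \cite{ACR18b} and for permutative endomorphisms of level two \cite{ACR19}. Families of extendable permutative endomorphisms of every level are constructed in \cite{ACR20}.

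Recently, Oyetunbi and Yang \cite{OY} parametrized $\operatorname{End}(\Q_2)$ by the pairs of unitaries that solve one equation. They also found all automorphisms that preserve the Cartan subalgebra $C^*(u)$. For the totally disconnected Cartan subalgebras of related algebras, there are rigidity theorems of Nekrashevych \cite{Nek18}, Bruce and Li \cite{BL}, and Bruce and Takeishi \cite{BT}. These rigidity results start from an isomorphism that is already known to respect a Cartan subalgebra. Some hypothesis is needed, because $\Q_2$ is a Kirchberg algebra. For instance, it embeds into its own subalgebra $\cO_2$ \cite{KP00}.

We show that it is enough to assume that the generators are sent to polynomials in the generators. The theorem holds for the algebras $\Q_A$ of all integer dilation matrices $A$ \cite{EaHR11}, of which $\Q_2$ is the simplest. The model homomorphisms are built from \emph{toric data} (Definition~\ref{D:datum}). A toric datum consists of a finite union $Z$ of torsion cosets in a product of two tori, an affine self-map $\phi$ of $Z$, and a matrix $F$ of trigonometric polynomials. The isometry $s$ acts through the weighted composition operator $f\mapsto F\cdot(f\circ\phi)$.

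\begin{theo}[See Theorem \ref{T:main} and Corollary \ref{C:exist}]\label{T:A}
Let $A$ and $B$ be dilation matrices. Every nonzero polynomial homomorphism $\Q_A\to\Q_B$ is conjugate, by a polynomial partial isometry, to the homomorphism of a toric datum. Such a homomorphism exists if and only if $A$ and $B$ have the same size and $A^k$ is conjugate to $B^l$ over $\mathbb{Q}$ for some $k,l\ge1$.
\end{theo}

For $\Q_2$ the toric data can be listed. Let $m$ and $n>0$ be coprime odd integers, and let $\Omega$ be a periodic orbit of $\theta\mapsto\theta^2$ in $\bT$. Let $F$ be a $U(r)$-valued trigonometric polynomial on
\[
\{(x,y)\in\bT^2: x^ny^{-m}\in\Omega\}.
\]
These define an endomorphism $\lambda_{m/n,\Omega,F}$ of $\Q_2$. Write $\alpha_t$ for the gauge automorphisms and $\sigma$ for the flip-flop.

\begin{theo}[See Theorem \ref{T:Q2}, Corollaries \ref{C:index} and \ref{C:aut}]\label{T:B}
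Every polynomial endomorphism of $\Q_2$ is unitarily equivalent to a finite direct sum of endomorphisms $\lambda_{m/n,\Omega,F}$ with distinct pairs $(m/n,\Omega)$. These pairs and the cohomology classes of the functions $F$ are complete invariants. Consequently,
\begin{enumerate}
\item every polynomial endomorphism of $\Q_2$ has finite index;
\item every polynomial automorphism of $\Q_2$ has the form $\Ad(W)\circ\alpha_t\circ\sigma^\varepsilon$ with $W$ a polynomial unitary.
\end{enumerate}
\end{theo}

Binary long division by an odd number $n$, twisted by $\Omega$, defines an endomorphism $\rho_{n,\Omega}$ of $\cO_2$; see \eqref{E:rho}. These endomorphisms answer the extension problem in the localized case, which includes the permutative case.

\begin{theo}[See Theorem \ref{T:ext}]\label{T:C}
A localized endomorphism of $\cO_2$ extends to an endomorphism of $\Q_2$ if and only if it is unitarily equivalent in $\cO_2$ to a finite direct sum of endomorphisms of the form $\sigma^\varepsilon\circ\rho_{n,\Omega}\circ\alpha_t$.
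\end{theo}

The proof of Theorem \ref{T:A} rests on a growth dichotomy. A polynomial element of $\Q_B$ is an operator of finite range on a tree, and we prove that the range of its powers is either bounded or grows linearly. For the images of the canonical unitaries of $\Q_A$ the growth is at most logarithmic, hence bounded. Their joint eigenvalues then lie on algebraic varieties, and the relations force these varieties to be torsion cosets.

Several ingredients have antecedents. The dichotomy is a linear analogue of the fact that cyclic subgroups of Thompson's group $V$ are undistorted \cite{BBG13}. It uses the factorization of Green functions across an edge of a tree, familiar from random walks and periodic operators \cite{Lal93,ABS20}. Our operators are not periodic, and field automorphisms of $\bC$ take the place of periodicity. The stabilizer argument in Proposition~\ref{P:coset} comes from proofs of the Manin--Mumford conjecture \cite{Hin88,PR02}. Polynomial loops and their transfer operators are standard in wavelet theory \cite{BJ02}, and similar contraction arguments for localized endomorphisms appear in \cite{CP96}.

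\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{S:pre} fixes notation, and Section~\ref{S:growth} contains the growth dichotomy. We determine the spectrum of a polynomial homomorphism in Section~\ref{S:spec} and prove Theorem~\ref{T:A} in Section~\ref{S:main}. Sections~\ref{S:Q2} and~\ref{S:ext} treat $\Q_2$ and the extension problem.

\section{Preliminaries}\label{S:pre}

\subsection{The algebras $\Q_A$}

A \emph{dilation matrix} is a matrix $A\in M_d(\bZ)$, $d\ge1$, all of whose eigenvalues have modulus greater than $1$. Put $N_A=|\det A|$, and define an endomorphism of $(\bC^\times)^d$ by $\gamma_A(\exp v)=\exp(Av)$. Then $\gamma_A^{-1}(\bT^d)=\bT^d$, and the group $K_A=\bigcup_j\ker\gamma_A^j$ is dense in $\bT^d$. Let $L_Af(x)$ be the average of $f$ over $\gamma_A^{-1}(x)$. For a finite subgroup $D$ of a torus, $D^\vee$ denotes a set of characters of the torus that restricts bijectively onto the dual group of $D$.

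\begin{defn}
$\Q_A$ is the universal $C^*$-algebra generated by a unital copy of $C(\bT^d)$ and an isometry $s$ such that
\begin{equation}\label{E:rel}
sf=(f\circ\gamma_A)s,\qquad s^*fs=L_Af,\qquad \sum_{\chi\in(\ker\gamma_A)^\vee}\chi ss^*\bar\chi=1 .
\end{equation}
We write $\cR_A\subseteq C(\bT^d)$ for the trigonometric polynomials, and $\cP_A$ for the $*$-algebra generated by $\cR_A$ and $s$. A $*$-homomorphism $\lambda:\Q_A\to\Q_B$ is \emph{polynomial} if $\lambda(\cP_A)\subseteq\cP_B$. Two such homomorphisms $\lambda,\lambda'$ are \emph{equivalent} if $\lambda'=W\lambda(\cdot)W^*$ for some $W\in\cP_B$ with $W^*W=\lambda(1)$.
\end{defn}

Homomorphisms need not be unital, but endomorphisms are always assumed to be. The gauge automorphism $\alpha_t$ fixes $C(\bT^d)$ and multiplies $s$ by $t\in\bT$. On $\Q_2$ the flip-flop is given by $\sigma(u)=u^*$ and $\sigma(s)=us$.

By \cite[Proposition 3.3]{LRR11} and \cite[Theorem 9.1]{EV06}, $\Q_A$ is the $C^*$-algebra of the Deaconu--Renault groupoid
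\[
G_A=\bigcup_{k,l\ge0}G_{k,l},\qquad G_{k,l}=\{(w,k-l,v): w,v\in\bT^d,\ \gamma_A^kw=\gamma_A^lv\}.
\]
Each $G_{k,l}$ is compact and open in $G_A$, and we regard it as a closed subgroup of $\bT^{2d}$. The element $fs^ks^{*l}g$ is the function equal to $N_A^{-(k+l)/2}f(w)g(v)$ on $G_{k,l}$ and to zero elsewhere. Let $\cP_{k,l}$ be the span of these elements for $f,g\in\cR_A$. By \eqref{E:rel}, $\cP_{k,l}\subseteq\cP_{k+1,l+1}$ and $\cP_A=\sum_{k,l}\cP_{k,l}$. Hence $\cP_A$ consists of the compactly supported functions on $G_A$ whose restriction to every $G_{k,l}$ is a trigonometric polynomial. The elements of $\cP_{k,l}$ have \emph{degree} $k-l$.

The \emph{length} $|a|$ of $a\in\cP_A$ is the least $n\ge0$ such that $a$ is supported in $\bigcup_{k+l\le n}G_{k,l}$. We have $|ab|\le|a|+|b|$ and $|a+b|\le\max(|a|,|b|)$. The right $\cR_A$-module $\cP_{k,l}$ is generated by the elements $\chi s^ks^{*l}$ with $\chi\in(\ker\gamma_A^k)^\vee$. So the elements of length at most $n$ form a finitely generated right $\cR_A$-module.

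Integration over the unit space defines a faithful state $\omega$ on $\Q_A$. Counting the fibres of the two projections of $G_{k,l}$ gives
\begin{equation}\label{E:KMS}
\omega(aa^*)=N_A^{-n}\,\omega(a^*a)\qquad\text{if $a$ has degree }n.
\end{equation}

\subsection{Generic orbits and branches}

From now on $A$ and $B$ are dilation matrices of sizes $d$ and $d'$. Choose $y_0\in\bT^{d'}$ with algebraically independent coordinates, and let
\[
T=\{y:\gamma_B^ky=\gamma_B^ly_0\text{ for some }k,l\ge0\}.
\]
This set is dense in $\bT^{d'}$, and all its points have algebraically independent coordinates. So no point of $T$ is periodic, and no nontrivial character takes the value $1$ on $T$. The edges $\{y,\gamma_By\}$ make $T$ a locally finite tree.

For $v,w\in T$ there is exactly one arrow of $G_B$ from $v$ to $w$. We write $a(w,v)$ for the value of $a\in\cP_B$ on it. These are the matrix coefficients of an irreducible representation of $\Q_B$ on $\ell^2(T)$, in which
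\[
f\delta_y=f(y)\delta_y,\qquad s\delta_y=N_B^{-1/2}\sum_{\gamma_By'=y}\delta_{y'} .
\]
The arrows between points of $T$ are dense in $G_B$. Thus $a$ is determined by its matrix, and for $a\neq0$ the length $|a|$ is the largest tree distance $\dist(w,v)$ with $a(w,v)\ne0$.

Let $p$ and $q$ be the two projections of $(\bC^\times)^d\times(\bC^\times)^{d'}$. For subsets $C,C'$ of this group, write $C\sim C'$ if $(1\times\gamma_B^i)C=(1\times\gamma_B^j)C'$ for some $i,j\ge0$. This is an equivalence relation.

\begin{defn}
A \emph{branch} is a coset $C=cH_C\subseteq\bT^d\times\bT^{d'}$, where $c$ has finite order and $H_C$ is a subtorus on which $q$ is a finite covering of $\bT^{d'}$. Its \emph{slope} is the rational matrix $M_C$ such that $H_C$ has Lie algebra $\{(M_Cv,v):v\in\mathbb{R}^{d'}\}$. We put
\[
D_C=\{\zeta:(\zeta,1)\in H_C\},\qquad n_C=|D_C|=\deg(q|_C).
\]
The branch is \emph{reduced} if $H_C\cap(1\times K_B)$ is trivial.
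\end{defn}

Note that $(\gamma_A^k\times\gamma_B^l)C$ is a branch of slope $A^kM_CB^{-l}$. Also, if $M\ne0$, then the matrices $MB^n$, $n\in\bZ$, are distinct.

\begin{prop}\label{P:branch}
Let $C$ and $C'$ be branches of nonzero slope.
\begin{enumerate}
\item If $C\ne C'$, there is a nontrivial character $\chi$ such that $\chi\circ q=1$ on the intersection of their Zariski closures. In particular, they have no common point over $T$.
\item Let $(x,y)\in C$ and $(x,y')\in C'$, where $y,y'\in T$ and $\gamma_B^ky=\gamma_B^ly'$. Then $C\sim C'$ and $M_C=M_{C'}B^{k-l}$. If $C=C'$ is reduced, then $y=y'$.
\item If $C$ is reduced, so is $(1\times\gamma_B)C$. If $M_C$ is invertible, then $(1\times\gamma_B^j)C$ is reduced for all large $j$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If the slopes agree, the closures are disjoint. Otherwise, for a sufficiently divisible $n$, the monomial equations $x^n=y^{nM_C}$ and $x^n=y^{nM_{C'}}$ hold on the respective closures. A nonzero row of $n(M_C-M_{C'})$ gives $\chi$.

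(ii) The branches $(1\times\gamma_B^k)C$ and $(1\times\gamma_B^l)C'$ meet over $T$, so they coincide by (i). If $C=C'$, this forces $k=l$, and then $(1,y'/y)\in H_C\cap(1\times K_B)$.

(iii) Passing from $C$ to $(1\times\gamma_B)C$ replaces the group $H_C\cap(1\times K_B)$ by its image under $1\times\gamma_B$. This group is finite when $M_C$ is invertible.
\end{proof}

\section{A growth dichotomy}\label{S:growth}

The following theorem is what allows us to dispense with any hypothesis on gauge actions or Cartan subalgebras.

\begin{theo}\label{T:growth}
For every $a\in\cP_B$, either $\sup_n|a^n|<\infty$ or $\lim_n|a^n|/n>0$.
\end{theo}

\begin{proof}
The limit exists by subadditivity. Let $\Bbbk\subseteq\bC$ be a countable field containing $\sqrt{N_B}$ and the coefficients of an expression for $a$. Length does not depend on $T$, so we may assume that the coordinates of $y_0$ are algebraically independent over $\Bbbk$. The same then holds for every $y\in T$. Hence for each $y\in T$ there is a field automorphism $\tau$ of $\bC$ that fixes $\Bbbk$ and, acting coordinatewise, takes $y_0$ to $y$. It commutes with $\gamma_B$, so it restricts to an automorphism of the tree $T$. Moreover $a(\tau w,\tau v)=\tau(a(w,v))$.

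Consider the formal resolvent $\Gamma=(1-za)^{-1}$, with entries
\[
\Gamma(w,v)=\sum_{n\ge0}a^n(w,v)z^n\in\bC[[z]].
\]
Letting $\tau$ act on coefficients, we have
\begin{equation}\label{E:galois}
\Gamma(\tau w,\tau v)=\tau(\Gamma(w,v)).
\end{equation}
We write $\ord$ for the $z$-adic valuation on $\bC((z))$.

\smallskip
\textsf{Step 1: relations across one edge.}
Let $(v^-,v^+)$ be an oriented edge. Removing it splits $T$ into two parts $T^-\ni v^-$ and $T^+\ni v^+$. Let $Q$ be the projection onto $\ell^2(T^+)$. The matrix $[Q,a]$ has finitely many nonzero entries, and $[Q,\Gamma]=z\Gamma[Q,a]\Gamma$. So for $w\in T^+$ and $v\in T^-$,
\[
\Gamma(w,v)=z\sum_{w',v'}\Gamma(w,w')\,[Q,a](w',v')\,\Gamma(v',v),
\]
where the sum runs over a fixed finite set. Therefore the rows $r_w=\Gamma(w,\cdot)|_{T^-}$, $w\in T^+$, span a finite-dimensional vector space over $\bC((z))$.

The subspaces $\operatorname{span}\{r_w:\dist(v^+,w)\ge j\}$ decrease with $j$, so they are eventually constant. Spheres in $T$ are finite. Thus for every large $j$ there is $c\ge1$ with the following property.
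\begin{quote}
$(*)$ Each row $r_w$ with $\dist(v^+,w)=j$ is a finite linear combination of rows $r_{w'}$ with $\dist(v^+,w')>j$, with coefficients of valuation at least $-c$.
\end{quote}

\textsf{Step 2: uniformity.}
Choose $j$ and $c$ so that $(*)$ holds for both orientations of the edge $\{y_0,\gamma_By_0\}$. The automorphisms $\tau$ carry this edge to every other edge and preserve $\ord$. By \eqref{E:galois}, $(*)$ holds with the same $j$ and $c$ for all oriented edges.

\smallskip
\textsf{Step 3: iteration.}
Suppose that $\Gamma(w,v)\ne0$ and $\dist(w,v)>j$. On the geodesic from $v$ to $w$, take the edge $(v^-,v^+)$ that points towards $w$ and has $\dist(v^+,w)=j$. Evaluating the relation in $(*)$ at $v$, we find a vertex $w'$ with
\[
\dist(w',v)>\dist(w,v),\qquad \ord\Gamma(w',v)\le\ord\Gamma(w,v)+c .
\]
If $|a^n|$ is unbounded, such a pair $(w,v)$ exists, and we can repeat this step indefinitely. We obtain vertices $w_i$ with $\dist(w_i,v)>i$ and $n_i:=\ord\Gamma(w_i,v)\le n_0+ci$. Since $a^{n_i}(w_i,v)\ne0$, we have $|a^{n_i}|>i$. Hence $n_i\to\infty$ and $\lim_n|a^n|/n\ge1/c$.
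\end{proof}

\begin{cor}\label{C:bounded}
If $\lambda:\Q_A\to\Q_B$ is a polynomial homomorphism, then the elements of $\lambda(\cR_A)$ have uniformly bounded length.
\end{cor}

\begin{proof}
Write $u^m$, $m\in\bZ^d$, for the characters of $\bT^d$, and let $\Delta$ be a set of representatives of $\bZ^d/A^t\bZ^d$. For $\delta\in\Delta$ write $m+\delta=\delta'+A^tm_\delta$ with $\delta'\in\Delta$. By \eqref{E:rel},
\[
u^m=\sum_{\delta\in\Delta}u^{\delta'}s\,u^{m_\delta}s^*u^{-\delta}.
\]
So $|\lambda(u^m)|\le c_1+\max_\delta|\lambda(u^{m_\delta})|$ for a constant $c_1$. In a suitable norm, $\|m_\delta\|\le\kappa\|m\|+c_2$ with $\kappa<1$. Iterating gives $|\lambda(u^m)|=O(\log\|m\|)$. By Theorem~\ref{T:growth}, the powers of each $\lambda(u^m)$ have bounded length. Apply this to the standard basis vectors of $\bZ^d$ and their negatives, and take products.
\end{proof}

\section{The spectrum of a polynomial homomorphism}\label{S:spec}

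Throughout this section $\lambda:\Q_A\to\Q_B$ is a nonzero polynomial homomorphism, $S=\lambda(s)$, and $\cX=\lambda(1)\cP_B$. We show that the joint eigenvalues of $\lambda(\cR_A)$ on $\ell^2(T)$ lie on branches of invertible slope, and that $\cX$ splits accordingly. For vectors $v,v'\in\ell^2(T)$, we write $v^*v'$ for their inner product and $vv'^*$ for the rank one operator.

\subsection{Sheets}

For $x\in\bT^d$, let $E_x$ be the projection onto the space of $v\in\ell^2(T)$ with $\lambda(f)v=f(x)v$ for all $f$. For $\xi\in\cX$ and $y\in T$, the space $\lambda(\cR_A)\xi\delta_y$ is finite-dimensional by Corollary~\ref{C:bounded}. So $\xi\delta_y$ is the sum of the vectors
\[
\xi[x,y]:=E_x\,\xi\delta_y\qquad(x\in\bT^d),
\]
only finitely many of which are nonzero. In particular $\sum_xE_x=\lambda(1)$, and $\xi$ is determined by these vectors. For $\xi,\eta\in\cX$ and $f\in\cR_A$ we have
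\begin{equation}\label{E:inner}
(\xi^*\lambda(f)\eta)(y,y')=\sum_xf(x)\,\xi[x,y]^*\eta[x,y'].
\end{equation}

Put $V_x=N_A^{1/2}E_xS$. The first relation in \eqref{E:rel} gives $V_x=V_xE_{\gamma_Ax}$. The second says that, for $v$ in the range of $E_{\gamma_Ax}$, the spectral measure of $Sv$ is uniformly distributed on $\gamma_A^{-1}(\gamma_Ax)$. Compressing the third by $E_x$ gives $V_xV_x^*=E_x$. Thus
\begin{equation}\label{E:V}
V_x^*V_x=E_{\gamma_Ax},\qquad V_xV_x^*=E_x .
\end{equation}
For characters $\chi$ of the appropriate torus, we obtain
\begin{equation}\label{E:moves}
\begin{aligned}
(\xi s^*)[x,y]&=N_B^{-1/2}\,\xi[x,\gamma_By],\\
(\xi\chi s)[x,y]&=N_B^{-1/2}\textstyle\sum_{\gamma_By'=y}\chi(y')\,\xi[x,y'],\\
(S\xi)[x,y]&=N_A^{-1/2}\,V_x\,\xi[\gamma_Ax,y],\\
(S^*\lambda(\chi)\xi)[x,y]&=N_A^{-1/2}\textstyle\sum_{\gamma_Ax'=x}\chi(x')\,V_{x'}^*\,\xi[x',y].
\end{aligned}
\end{equation}

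The ring $\cR=\cR_A\otimes\cR_B$ of regular functions on $(\bC^\times)^{d+d'}$ acts on $\cX$ by $(f\otimes g)\cdot\xi=\lambda(f)\xi g$. This action satisfies $(h\cdot\xi)[x,y]=h(x,y)\xi[x,y]$.

\begin{defn}
For $\xi\in\cX$, let $Z(\xi)$ be the Zariski closure in $(\bC^\times)^{d+d'}$ of the set $\{(x,y):\xi[x,y]\ne0\}$. A \emph{sheet} of $\lambda$ is an irreducible component of some $Z(\xi)$.
\end{defn}

\begin{prop}\label{P:sheets}
Let $C$ be a sheet.
\begin{enumerate}
\item The map $q:C\to(\bC^\times)^{d'}$ is finite and surjective. In particular, $\dim C=d'$.
\item The image of $C$, and each component of the preimage of $C$, under $\gamma_A\times1$ or $1\times\gamma_B$ is a sheet.
\item The sheets fall into finitely many classes for $\sim$, and $\gamma_A\times1$ permutes these classes.
\item The set $p(C)$ is Zariski dense in $(\bC^\times)^d$.
\end{enumerate}
\end{prop}

\begin{proof}
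(i) The annihilator of $\xi$ in $\cR$ is the ideal of $Z(\xi)$. So $\cR\cdot\xi$ is isomorphic to the coordinate ring of $Z(\xi)$. Its elements have bounded length by Corollary~\ref{C:bounded}, so it is finitely generated over the Noetherian ring $\cR_B$. It is also torsion-free over $\cR_B$, because $\cP_B$ is. A function that vanishes on a component is a zero divisor, so no nonzero element of $\cR_B$ does so. This proves (i).

(ii) Let $\Phi$ be either map. It is Zariski open and closed. By \eqref{E:V} and \eqref{E:moves}, both $\Phi(Z(\xi))$ and $\Phi^{-1}(Z(\xi))$ are finite unions of sets $Z(\eta)$. By (i), every irreducible subvariety of dimension $d'$ in such a union is a sheet.

(iii) Each $\xi\in\cX$ is a sum of terms $\lambda(1)fs^ks^{*l}g$. By \eqref{E:moves}, a component $C$ of $Z(\xi)$ satisfies $(1\times\gamma_B^l)C\subseteq(1\times\gamma_B^k)C_0$ for some $k,l$ and some component $C_0$ of $Z(\lambda(1))$. The dimensions agree, so $C\sim C_0$. Hence there are finitely many classes. The map that $\gamma_A\times1$ induces on them is surjective by (ii), and so it is bijective.

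(iv) The Zariski closure $Y$ of $p(C)$ depends only on the class of $C$. For $\zeta\in K_A$, the translate $(\zeta,1)C$ is a sheet by (ii). So there are only finitely many sets $\zeta Y$. Their union is Zariski closed and contains a coset of $K_A$. It is therefore all of $(\bC^\times)^d$, and so is $Y$.
\end{proof}

\begin{prop}\label{P:coset}
Let $C$ be a sheet, and let $k\ge1$ satisfy $(\gamma_A^k\times1)C\sim C$. Then there are $l\ge1$ and a sheet $C'\sim C$ with $(\gamma_A^k\times\gamma_B^l)C'=C'$. Moreover, $C$ is the Zariski closure of a branch, whose slope $M$ is surjective and satisfies $A^kM=MB^l$.
\end{prop}

\begin{proof}
Write $C'=(\gamma_A^k\times\gamma_B^i)C=(1\times\gamma_B^j)C$ and $l=i-j$. The image of $C'$ in $\mathbb{R}^d\times\mathbb{R}^{d'}$ under the coordinatewise map $\log|\cdot|$ is invariant under $A^k\oplus B^l$. By Proposition~\ref{P:sheets}(iv), $p(C')$ contains a nonempty Zariski open set. So this image contains a point $(v,w)$ with $v\ne0$. If $l\le0$, the points $(A^{kn}v,B^{ln}w)$, $n\ge0$, have unbounded first coordinate and bounded second coordinate. This is impossible, because the finite map $q|_{C'}$ is proper. Hence $l\ge1$, and $\Phi=\gamma_A^k\times\gamma_B^l$ maps $C'$ onto itself.

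Let $H=\{h:hC'=C'\}$, an algebraic subgroup of $(\bC^\times)^{d+d'}$. Since $q\circ\Phi=\gamma_B^l\circ q$, the map $\Phi^n|_{C'}$ has degree $N_B^{ln}$. If $h\in\ker\Phi^n\setminus H$, then $C'\cap h^{-1}C'$ is a proper subvariety of $C'$. So the general fibre of $\Phi^n|_{C'}$ is an orbit of $H\cap\ker\Phi^n$, and this group has order $N_B^{ln}$.

The group $H\cap\ker q$ has finite order $\nu$, because $q|_{C'}$ is finite. Thus $q(H\cap\ker\Phi^n)$ has index at most $\nu$ in $\ker\gamma_B^{ln}$ for every $n$. It follows that $q(H)$ contains the Zariski dense set $\{\eta^{\nu!}:\eta\in K_B\}$. So $\dim H\ge d'$. Therefore $C'=cH$ for any $c\in C'$, and $H$ is a subtorus with $\Phi(H)=H$.

The homomorphism $g\mapsto\Phi(g)g^{-1}$ has finite kernel, so it maps $H$ onto $H$. It also maps $c$ into $H$. Hence $c$ can be chosen in its kernel, and then $c$ has finite order. Since $C$ is a component of $(1\times\gamma_B^j)^{-1}C'$, it is also a torsion coset of a subtorus. Its slope is surjective by Proposition~\ref{P:sheets}(iv), and $A^kMB^{-i}=MB^{-j}$.
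\end{proof}

Such a $k$ always exists, by Proposition~\ref{P:sheets}(iii). From now on we identify each sheet with its branch.

\subsection{Splitting along sheets}

For a sheet $C$, let $\cX_C$ be the set of $\xi\in\cX$ with $\xi[x,y]=0$ for all $(x,y)\notin C$.

\begin{prop}\label{P:split}
For every $\xi\in\cX$ and every sheet $C$, there is $\xi_C\in\cX_C$ with $\xi_C[z]=\xi[z]$ at all points $z$ of $C$ over $T$. Moreover $\xi=\sum_C\xi_C$, a finite sum.
\end{prop}

\begin{proof}
Distinct sheets have no common point over $T$. So the second assertion follows from the first, and we may assume that $C$ is a component of $Z(\xi)$. Let $Y$ be the union of the other components. By Proposition~\ref{P:branch}(i) and the Nullstellensatz, the sum of the ideals of $C$ and $Y$ contains a product $g=\prod_i(1-\chi_i)$, where the $\chi_i$ are nontrivial characters of $\bT^{d'}$, possibly repeated. So some $h\in\cR$ equals $g$ on $C$ and vanishes on $Y$. The element $\eta=h\cdot\xi$ satisfies
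\[
\eta\delta_y=g(y)\sum_{x:\,(x,y)\in C}\xi[x,y].
\]
Hence $|\eta(w,v)|\le\|\xi\|\,|g(v)|$ for $w,v\in T$. By continuity, this bound holds on all of $G_B$.

A trigonometric polynomial on a compact abelian group that vanishes on the kernel of a character $\chi$ is divisible by $1-\chi$. Apply this on each $G_{k,l}$ to the character $\chi_1(v)$. The quotient satisfies the same bound with the factor $1-\chi_1$ removed, first on the dense set where $\chi_1(v)\ne1$ and then everywhere. By induction, $\eta=\xi_Cg$ for some $\xi_C\in\cP_B$. Since $g$ has no zero on $T$, the element $\xi_C$ is as required.
\end{proof}

Let $\xi\in\cX_C$. For fixed $y$, the points $x$ with $(x,y)\in C$ form a coset of $D_C$. Starting from $\xi\xi^*=\sum_y(\xi\delta_y)(\xi\delta_y)^*$ and using orthogonality of characters, we get
\begin{equation}\label{E:average}
\frac1{n_C}\sum_{\chi\in D_C^\vee}\lambda(\chi)\xi\xi^*\lambda(\chi)^*=\sum_{x,y}\xi[x,y]\,\xi[x,y]^* ,
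\end{equation}
with strong convergence on the right.

An \emph{adapted frame} is a finite family of elements $\xi_i\in\cX_{C_i}$ with $\sum_i\xi_i\xi_i^*=\lambda(1)$. Adapted frames exist. Indeed, apply \eqref{E:average} to the pieces $\lambda(1)_C$ and add; the right-hand sides sum to $\sum_xE_x=\lambda(1)$. In an adapted frame we may replace $\xi_i$ by the elements $\xi_i\chi s$, $\chi\in(\ker\gamma_B)^\vee$. By \eqref{E:rel} and \eqref{E:moves} the result is again an adapted frame, in which $C_i$ has been replaced by $(1\times\gamma_B)C_i$. We call this a \emph{move}.

\begin{prop}\label{P:invertible}
We have $d=d'$, and the slope of every sheet is invertible.
\end{prop}

\begin{proof}
Let $\xi\in\cX_C$ and $\eta\in\cX_{C'}$. By \eqref{E:inner} and Proposition~\ref{P:branch}(ii), $\xi^*\eta$ has degree $n$ if $M_C=M_{C'}B^n$, and it vanishes if there is no such $n$.

Let $M$ be the slope of a sheet $C$, with $A^kM=MB^l$ as in Proposition~\ref{P:coset}. Take an adapted frame, and let $I$ be the set of indices $i$ with $M_{C_i}\in MB^{\bZ}$. After some moves, the sheets $C_i$ with $i\in I$ all have the same slope $M'$. A nonzero $\eta\in\cX_C$ equals $\sum_{i\in I}\xi_i\xi_i^*\eta$. Therefore $t=\sum_{i\in I}\omega(\xi_i^*\xi_i)$ is positive.

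For $\chi\in(\ker\gamma_A^k)^\vee$, put $\eta_{\chi,j}=\lambda(\chi s^k)\xi_j$. Then
\[
\sum_{\chi,j}\eta_{\chi,j}\eta_{\chi,j}^*=\lambda(1),\qquad \eta_{\chi,j}^*\eta_{\chi,j}=\xi_j^*\xi_j .
\]
All components of $Z(\eta_{\chi,j})$ have slope $A^{-k}M_{C_j}$. This slope lies in $MB^{\bZ}$ exactly when $j\in I$, and it then equals $M'B^{-l}$. So $a_{i,\chi,j}=\xi_i^*\eta_{\chi,j}$ has degree $l$ if $i,j\in I$, and it vanishes if exactly one of $i,j$ lies in $I$. Summing over $i,j\in I$ and over $\chi$, and using \eqref{E:KMS}, we get
\[
t=\sum\omega(a_{i,\chi,j}a_{i,\chi,j}^*)=N_B^{-l}\sum\omega(a_{i,\chi,j}^*a_{i,\chi,j})=N_B^{-l}N_A^k\,t .
\]
Thus $|\det A^k|=|\det B^l|$. The space $\ker M$ is invariant under $B^l$, and the map induced on the quotient is conjugate to $A^k$. Hence $B^l|_{\ker M}$ has determinant $\pm1$. Since $B$ is a dilation matrix, $\ker M=0$.
\end{proof}

\section{The structure of polynomial homomorphisms}\label{S:main}

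We first construct the model homomorphisms, and then show that there are no others.

\subsection{Toric data}

For a finite disjoint union $Z$ of branches, let $\cR(Z)$ be the algebra of functions on $Z$ that are trigonometric polynomials on each branch.

\begin{defn}\label{D:datum}
A \emph{toric datum} from $A$ to $B$ consists of the following.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item A finite family of branches of invertible slope, a permutation $C\mapsto C^+$ of this family, and integers $\ell_C\ge0$ with $(\gamma_A\times\gamma_B^{\ell_C})C=C^+$. Let $Z$ be the abstract disjoint union of the branches, and $\phi:Z\to Z$ the resulting map. We require that $p$ map $\phi^{-1}(z)$ bijectively onto $\gamma_A^{-1}(p(z))$ for every $z\in Z$.
\item A nonzero projection $e\in M_r(\cR(Z))$, and $F\in M_r(\cR(Z))$ with $FF^*=e$ and $F^*F=e\circ\phi$.
\end{enumerate}
\end{defn}

Given a toric datum, let $\cR_B$ act on $e\cR(Z)^r$ through $q$, and put
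\[
\langle f,g\rangle(y)=\sum_C\frac1{n_C}\sum_{z\in C,\ q(z)=y}f(z)^*g(z).
\]
This inner product takes values in $\cR_B$. The right $\cP_B$-module
\[
\cH=e\cR(Z)^r\otimes_{\cR_B}\cP_B
\]
carries the inner product $\langle f\otimes b,g\otimes b'\rangle=b^*\langle f,g\rangle b'$. For $h\in\cR_A$, and for $f$ supported on $C^+$, define
\begin{equation}\label{E:model}
h\cdot(f\otimes b)=(h\circ p)f\otimes b,\qquad s\cdot(f\otimes b)=F\,(f\circ\phi)\otimes s^{\ell_C}b .
\end{equation}
The second formula is well defined because $q\circ\phi=\gamma_B^{\ell_C}\circ q$ on $C$.

\begin{prop}\label{P:model}
The inner product module $\cH$ is isomorphic to $P\cP_B$ for a nonzero projection $P\in\cP_B$. Under this isomorphism, \eqref{E:model} defines a polynomial homomorphism $\Q_A\to\Q_B$ that sends $1$ to $P$. We call it the \emph{homomorphism of the datum}; it is well defined up to equivalence.
\end{prop}

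\begin{proof}
Let $e_j$ be the columns of $e$. The vectors $n_C^{-1/2}(\chi\circ p)1_Ce_j\otimes1$, with $\chi\in D_C^\vee$, form a finite Parseval frame of $\cH$. So $\cH$ is an orthogonal summand of a free module of finite rank. By \eqref{E:rel}, $\cP_B^{N_B}\cong\cP_B$. This gives $P$.

The first relation in \eqref{E:rel} is clear. Let $f,g$ be supported on $C^+$. Then $\langle s\cdot(f\otimes1),hs\cdot(g\otimes1)\rangle$ is the average of $(h\circ p)\,((f^*g)\circ\phi)$ over the fibres of $\gamma_B^{\ell_C}\circ q=q\circ\phi$ in $C$. Average first over the fibres of $\phi$. By (D1), the result is $\langle f,(L_Ah\circ p)g\rangle$. This is the second relation. It shows that the operators $\chi s$, $\chi\in(\ker\gamma_A)^\vee$, are isometries with orthogonal ranges.

Now let $g$ be supported on $C$, and let $g_\chi$ be the average of $(\bar\chi\circ p)F^*g$ over the fibres of $\phi$. By (D1), $g=\sum_\chi(\chi\circ p)F(g_\chi\circ\phi)$. So $g\otimes s^{\ell_C}b$ lies in the sum of these ranges. Since $\cP_B=\cR_Bs^{\ell_C}\cP_B$, the ranges span $\cH$. Hence $s$ is adjointable and the third relation holds.
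\end{proof}

In these models, $C(\bT^d)$ acts by matrices over the Cartan subalgebra $C(\bT^d)$ of $\Q_B$. So the next theorem includes the statement that polynomial homomorphisms respect these Cartan subalgebras, up to conjugacy and amplification.

\subsection{The main theorem}

Let $\lambda$ be a nonzero polynomial homomorphism. An \emph{admissible system} for $\lambda$ is a set of reduced sheets, one from each class, such that for each $C$ in the set, some $C^+=(\gamma_A\times\gamma_B^{\ell_C})C$ with $\ell_C\ge0$ is again in the set.

\begin{theo}\label{T:main}
Every nonzero polynomial homomorphism $\lambda:\Q_A\to\Q_B$ has an admissible system. For any admissible system, $\lambda$ is equivalent to the homomorphism of a toric datum with these branches.
\end{theo}

\begin{proof}
\textsf{Step 1: existence.}
Consider a cycle, of length $k$, of the permutation in Proposition~\ref{P:sheets}(iii). By Proposition~\ref{P:coset}, one of its classes contains a sheet $C'$ that is invariant under $\gamma_A^k\times\gamma_B^l$ with $l\ge1$. By Propositions~\ref{P:invertible} and~\ref{P:branch}(iii), the sheets $(\gamma_A^i\times\gamma_B^j)C'$, $0\le i<k$, are reduced for large $j$. Taking these sheets for every cycle gives an admissible system.

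\smallskip
\textsf{Step 2: condition \textup{(D1)}.}
Fix an admissible system, and let $Z$ be its disjoint union. The map $C\mapsto C^+$ is a permutation by Proposition~\ref{P:sheets}(iii). We must show that $p$ maps the kernel of $\gamma_A\times\gamma_B^{\ell_C}:H_C\to H_{C^+}$ bijectively onto $\ker\gamma_A$. It is injective there because $C$ is reduced.

Let $\zeta\in\ker\gamma_A$. The sheets $(\zeta,1)C$ and $C$ have the same image under $\gamma_A\times1$, so they are equivalent by Proposition~\ref{P:sheets}(iii). They have the same slope, so they have the same image under some $1\times\gamma_B^j$. Thus $(\zeta,\eta)\in H_C$ for some $\eta\in K_B$. The image $(1,\gamma_B^{\ell_C}\eta)$ of this element is trivial, because $C^+$ is reduced. This proves (D1). Comparing degrees in $q\circ\phi=\gamma_B^{\ell_C}\circ q$ gives
\begin{equation}\label{E:degrees}
N_A\,n_{C^+}=N_B^{\ell_C}\,n_C .
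\end{equation}

\textsf{Step 3: frames for the eigenspaces.}
Let $Z_T$ be the dense set of points of $Z$ over $T$. By Proposition~\ref{P:branch}(ii), $p$ is injective on $Z_T$. If $E_x\ne0$, then $(x,y)$ lies on a sheet for some $y\in T$. This property passes to equivalent sheets, so $x\in p(Z_T)$. Hence
\begin{equation}\label{E:total}
\sum_{z\in Z_T}E_{p(z)}=\lambda(1).
\end{equation}

Fix $C$ in the system. By moves, choose an adapted frame $(\xi_i)$ in which all sheets equivalent to $C$ are equal to a single sheet $C'=(1\times\gamma_B^j)C$. This sheet is reduced. For $(x,y)\in C\cap Z_T$, Proposition~\ref{P:branch}(ii) gives
\[
E_x=\sum_i\sum_{y'\in T}\xi_i[x,y']\,\xi_i[x,y']^*=\sum_{i:\,C_i=C'}\xi_i[x,\gamma_B^jy]\,\xi_i[x,\gamma_B^jy]^* .
\]
List the elements $N_B^{j/2}(\xi_is^{*j})_C$ with $C_i=C'$ as $\xi_{C,1},\dots,\xi_{C,r}\in\cX_C$. By adding zeros, we may use the same $r$ for all $C$. For $z\in C\cap Z_T$, let $\Xi(z):\bC^r\to\ell^2(T)$ be the operator with columns $\xi_{C,i}[z]$. By \eqref{E:moves}, the last display says that
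\begin{equation}\label{E:Xi}
\Xi(z)\Xi(z)^*=E_{p(z)} .
\end{equation}

\textsf{Step 4: condition \textup{(D2)}.}
For $z\in Z_T$ define
\[
e(z)=\Xi(z)^*\Xi(z),\qquad F(z)=\Xi(z)^*V_{p(z)}\,\Xi(\phi(z)).
\]
By \eqref{E:V} and \eqref{E:Xi}, $e(z)$ is a projection, $FF^*=e$ and $F^*F=e\circ\phi$. It remains to show that $e$ and $F$ extend to polynomials on $Z$.

Let $z=(x,y)\in C\cap Z_T$, $\eta\in\cX$ and $y'\in T$. By \eqref{E:inner},
\[
\xi_{C,i}[z]^*\,\eta[x,y']=\frac1{n_C}\sum_{\chi\in D_C^\vee}\overline{\chi(x)}\,\big(\xi_{C,i}^*\lambda(\chi)\eta\big)(y,y').
\]
For $\eta=\xi_{C,j}$ and $y'=y$, the left side is $e_{ij}(z)$. For $\eta=S\xi_{C^+,j}$ and $y'=\gamma_B^{\ell_C}y$, it is $N_A^{-1/2}F_{ij}(z)$. In both cases the right side is a trigonometric polynomial in $z$, since the elements of $\cP_B$ are trigonometric polynomials on $G_{0,0}$ and on $G_{\ell_C,0}$.

\smallskip
\textsf{Step 5: the equivalence.}
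The action of $\cR$ on $\cX_C$ factors through $\cR(C)$. For $f\in e\cR(Z)^r$ put
\[
J(f)=\sum_Cn_C^{-1/2}\sum_i(f_i|_C)\cdot\xi_{C,i}\in\cX .
\]
Then $J(f)[z]=n_C^{-1/2}\Xi(z)f(z)$ for $z\in C\cap Z_T$, and $J(f)[z]=0$ off $Z_T$. Since $p$ is injective on $Z_T$, \eqref{E:inner} gives $J(f)^*J(g)=\langle f,g\rangle$. So $f\otimes b\mapsto J(f)b$ is an isometric module map $\cH\to\cX$. It intertwines the actions of $\cR_A$. Its range contains every $\xi_{C,j}$, because $\Xi e=\Xi$. By \eqref{E:average}, \eqref{E:total} and \eqref{E:Xi},
\[
\lambda(1)=\sum_{C,j}\frac1{n_C}\sum_{\chi\in D_C^\vee}\lambda(\chi)\xi_{C,j}\,\xi_{C,j}^*\lambda(\chi)^* .
\]
So the map is onto.

Finally, let $f$ be supported on $C^+$. We claim that $SJ(f)=J(F(f\circ\phi))s^{\ell_C}$. Evaluate both sides at $[x,y']$ using \eqref{E:moves}. Both vanish unless $z'=(\gamma_Ax,y')$ lies in $C^+$. In that case, let $z$ be the unique point of $\phi^{-1}(z')$ with $p(z)=x$. The two sides are
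\[
(N_An_{C^+})^{-1/2}\,V_x\Xi(z')f(z')\qquad\text{and}\qquad(N_B^{\ell_C}n_C)^{-1/2}\,\Xi(z)F(z)f(z').
\]
They agree by \eqref{E:degrees} and \eqref{E:Xi}. Thus $\cH\cong\cX$ as inner product bimodules. An isomorphism $P\cP_B\to\lambda(1)\cP_B$ of inner product modules is left multiplication by a partial isometry in $\cP_B$, so the theorem follows.
\end{proof}

\begin{cor}\label{C:exist}
There is a nonzero polynomial homomorphism $\Q_A\to\Q_B$ if and only if $d=d'$ and $A^kM=MB^l$ for some $k,l\ge1$ and $M\in GL_d(\mathbb{Q})$.
\end{cor}

\begin{proof}
Necessity follows from Propositions~\ref{P:coset} and~\ref{P:invertible}. Conversely, let $H$ be the subtorus of slope $M$. For large $j$, the branches $C_i=(\gamma_A^i\times\gamma_B^j)H$, $0\le i<k$, are reduced. Permute them cyclically, with $\ell_{C_{k-1}}=l$ and all other $\ell_{C_i}=0$. Since they are reduced, $p$ is injective on the fibres of $\phi$, so each fibre has at most $N_A$ points. The map $\phi^k:C_0\to C_0$ has degree $N_A^k$, so each fibre has exactly $N_A$ points. Thus (D1) holds, and we may take $e=F=1$.
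\end{proof}

\section{Polynomial endomorphisms of $\Q_2$}\label{S:Q2}

We now take $A=B=2$ and write $\cP_2$ for the polynomial subalgebra of $\Q_2$. In this case there is a canonical admissible system, and Theorem~\ref{T:main} yields complete invariants.

\subsection{A normal form}

Let $m$ and $n>0$ be coprime odd integers. Let $\Omega\subseteq\bT$ be a periodic orbit of the squaring map; it consists of roots of unity of odd order. Put
\[
C_\theta=\{(x,y)\in\bT^2:x^n=\theta y^m\},\qquad Z=\bigcup_{\theta\in\Omega}C_\theta,\qquad\phi(x,y)=(x^2,y^2).
\]
Each $C_\theta$ is a circle, and it is a reduced branch of slope $m/n$. On it, $p$ has degree $|m|$ and $q$ has degree $n$. The fibres of $\phi$ are the pairs $\{(x,y),(-x,-y)\}$, so (D1) holds with all $\ell_C=1$.

Take $e=1$ and a unitary $F\in M_r(\cR(Z))$. Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $\bC^r$. Then $\cH$ has the orthonormal basis
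\begin{equation}\label{E:basis}
x^j1_{C_\theta}\epsilon_i\otimes1\qquad(0\le j<n,\ \theta\in\Omega,\ 1\le i\le r).
\end{equation}
Since $\cP_2^k\cong\cP_2$ for every $k\ge1$, we obtain a unital polynomial endomorphism $\lambda_{m/n,\Omega,F}$ of $\Q_2$, well defined up to equivalence. The \emph{direct sum} of endomorphisms $\lambda_i$ is $\sum_iv_i\lambda_i(\cdot)v_i^*$, where the $v_i\in\cO_2$ are polynomial isometries with $\sum_iv_iv_i^*=1$.

\begin{ex}
The gauge automorphism $\alpha_t$ is $\lambda_{1,\{1\},t}$. For odd $m$, the endomorphism $u\mapsto u^m$, $s\mapsto s$ is $\lambda_{m,\{1\},1}$. The flip-flop is $\Ad(u^*)\circ\lambda_{-1,\{1\},1}$, and the canonical shift is the direct sum of two copies of the identity.
\end{ex}

\begin{theo}\label{T:Q2}
\leavevmode
\begin{enumerate}
\item Every polynomial endomorphism of $\Q_2$ is equivalent to a finite direct sum of endomorphisms $\lambda_{m/n,\Omega,F}$ with distinct pairs $(m/n,\Omega)$.
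\item Let $\lambda=\lambda_{m/n,\Omega,F}$ and $\lambda'=\lambda_{m'/n',\Omega',F'}$. The space
\[
\{W\in\Q_2:W\lambda(a)=\lambda'(a)W\text{ for all }a\}
\]
is zero unless $(m/n,\Omega)=(m'/n',\Omega')$. In that case it is finite-dimensional, and it consists of the multiplications by the matrices $W$ over $\cR(Z)$ with
\begin{equation}\label{E:cohom}
WF=F'\,(W\circ\phi).
\end{equation}
\end{enumerate}
In particular, two direct sums as in \textup{(i)} are unitarily equivalent in $\Q_2$ if and only if they involve the same pairs $(m/n,\Omega)$ and the corresponding functions are \emph{cohomologous}, meaning that \eqref{E:cohom} has a unitary solution.
\end{theo}

\begin{proof}
(i) Every sheet has the form $\{x^n=\theta y^m\}$, with $m\ne0$ and $n>0$ coprime and $\theta$ a root of unity. Taking its image under $1\times\gamma_2$ halves the slope, and taking a component of the preimage doubles it. So each class contains a sheet with $m$ and $n$ odd, and this slope is determined by the class. The sheets of the class with this slope are the translates of one of them by $1\times K_2$. Such translations multiply $\theta$ by arbitrary roots of unity of $2$-power order. Thus each class contains exactly one sheet for which $m$, $n$ and the order of $\theta$ are all odd. These sheets form an admissible system with all $\ell_C=1$. Apply Theorem~\ref{T:main}, and split $Z$ according to the cycles of $C\mapsto C^+$.

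It remains to remove the projection $e$. On a single circle $C$, the ring $\cR(C)\cong\bC[w,w^{-1}]$ is a principal ideal domain. So $e=XY$ and $YX=1$ for some matrices $X,Y$ over $\cR(C)$. Then $YY^*X^*X=1$, so $X^*X$ is invertible over $\cR(C)$. By the matrix Fej\'er--Riesz theorem \cite{Ros68}, a matrix trigonometric polynomial that is positive on the circle equals $X_0^*X_0$ for a square polynomial matrix $X_0$. Write $X^*X=X_0^*X_0$. Then $\det X_0$ is a unit, and $XX_0^{-1}$ is an isometry over $\cR(C)$ with range projection $e$. By (D2), the rank of $e$ is constant along each cycle. Using these isometries, we may therefore take $e=1$ on each cycle.

(ii) In the representation on $\ell^2(T)$, the endomorphism $\lambda$ acts on the space $\cH\otimes_{\cP_2}\ell^2(T)\cong\ell^2(Z_T,\bC^r)$, and $\lambda(u)$ is multiplication by $p$. By Proposition~\ref{P:branch}(ii), $p$ is injective on $Z_T$. Distinct circles of our type are inequivalent, as shown in (i). So the same proposition gives $p(Z_T)\cap p(Z'_T)=\emptyset$ when $Z\ne Z'$, and then every intertwiner vanishes.

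If $Z=Z'$, an intertwiner $W$ is multiplication by a matrix function on $Z_T$. Its entries with respect to the bases \eqref{E:basis} are then elements of $\Q_2$ that are diagonal on $\ell^2(T)$. As $\Q_2$ is simple \cite{LL12}, they commute with $u$. They lie in $C^*(u)$, which is maximal abelian \cite{ACR18}. Hence the function $W$ extends continuously to $Z$. By \eqref{E:model}, it intertwines the actions of $s$ exactly when \eqref{E:cohom} holds.

Let $L_\phi$ denote averaging over the fibres of $\phi$. A solution of \eqref{E:cohom} is a fixed point of the linear contraction $\Psi(W)=L_\phi(F'^*WF)$. Measure degrees in a coordinate on each circle, and let $F$ and $F'$ have degree at most $k$. Then $\Psi$ takes polynomials of degree at most $j$ to polynomials of degree at most $j/2+k$. So the iterates of any polynomial eventually lie in the finite-dimensional space of polynomials of degree at most $2k$. Approximating a fixed point by polynomials shows that it has distance zero from this space, and therefore belongs to it.
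\end{proof}

Call an endomorphism \emph{irreducible} if its self-intertwiners are scalar. By (ii), the self-intertwiners of a polynomial endomorphism form a finite-dimensional $C^*$-algebra inside $\cP_2$. Cutting by its minimal projections, and removing them as in the proof of (i), we see that every polynomial endomorphism is a finite direct sum of irreducible endomorphisms $\lambda_{m/n,\Omega,F}$.

\subsection{Index and automorphisms}

\begin{cor}\label{C:index}
For every polynomial endomorphism $\lambda$ of $\Q_2$, there is a conditional expectation $\Q_2\to\lambda(\Q_2)$ of finite Watatani index. For $\lambda_{m/n,\Omega,F}$ with $F$ of size $r$, there is one of index $|m|\,n\,|\Omega|^2r^2$.
\end{cor}

\begin{proof}
A solution $R,\bar R$ of the conjugate equations for the bimodule of $\lambda$ yields a conditional expectation of index $\|R\|^2\|\bar R\|^2$, and the existence of solutions passes to direct sums \cite{KPW04}. So let $\cH$ be the module of $\lambda_{m/n,\Omega,F}$. Let $\bar\cH$ be obtained from it by exchanging $p$ with $q$ and replacing $F$ by $\bar F$. Rescale both inner products so that they are sums, rather than averages, over the fibres.

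By \eqref{E:model}, $\cH\otimes\bar\cH$ is given by the same formulas on the set $\{(z,z'):q(z)=q(z')\}$, with the two projections $p(z)$ and $p(z')$ and the matrix $F(z)\otimes\overline{F(z')}$. The diagonal is clopen in this set and is its own preimage under $\phi\times\phi$. Let $\kappa$ be the function equal to $\sum_i\epsilon_i\otimes\epsilon_i$ on the diagonal and to zero elsewhere. Then $R:b\mapsto\kappa\otimes b$ is a bimodule map $\cP_2\to\cH\otimes\bar\cH$, and $R^*R=r|m||\Omega|$. Symmetrically, we get $\bar R:\cP_2\to\bar\cH\otimes\cH$ with $\bar R^*\bar R=rn|\Omega|$. Finally,
\[
\big((1\otimes\bar R^*)(R\otimes1)f\big)(z)=\sum_{q(z')=q(z)}\delta_{z,z'}f(z')=f(z),
\]
and the other conjugate equation follows by symmetry.
\end{proof}

\begin{cor}\label{C:aut}
Every polynomial endomorphism that is an automorphism of $\Q_2$ has the form $\Ad(W)\circ\alpha_t\circ\sigma^\varepsilon$ with $W\in\cP_2$ unitary. Here $t\in\bT$ and $\varepsilon\in\{0,1\}$ are unique. In particular, the inverse is again polynomial.
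\end{cor}

\begin{proof}
An automorphism $\lambda$ is irreducible, so we may assume that $\lambda=\lambda_{m/n,\Omega,F}$. The algebra $\lambda(C^*(u))$ is maximal abelian, and it commutes with $M_r(C(Z))$. Hence $r=|m|=1$ and $\Omega=\{1\}$.

The representation of $\Q_2$ on $\ell^2(Z_T)$ given by $\lambda$ is irreducible. So any two eigenvalues $x,x'\in p(Z_T)$ satisfy $x^{2^k}=x'^{2^l}$ for some $k,l$. These eigenvalues are transcendental, and $p(Z_T)$ is invariant under the $n$-th roots of unity. As $n$ is odd, this forces $n=1$.

Now $F$ is a unimodular trigonometric polynomial, so $F=tx^j$. The function $W=x^j$ solves \eqref{E:cohom} with $F'=t$. Thus $\lambda$ is equivalent to $\alpha_t$ or to $\alpha_t\circ\sigma$. Uniqueness follows from Theorem~\ref{T:Q2}(ii), on evaluating \eqref{E:cohom} at the fixed point $(1,1)$.
\end{proof}

\begin{rmk}
This gives the Weyl group of the diagonal $\mathcal{D}_2\subseteq\Q_2$. The algebra $\cP_2$ consists of the compactly supported locally constant functions on the groupoid $\mathcal G$ generated by $x\mapsto x+1$ and $x\mapsto2x$ on the $2$-adic integers. The Weyl group is $\operatorname{Aut}(\mathcal G)$ \cite{Mat12}, and its elements act by polynomial automorphisms. The unitary normalizers of $\mathcal D_2$ induce the topological full group $[[\mathcal G]]$ \cite{ACR20}, and $\sigma$ induces $x\mapsto-1-x$. So $\mathcal{W}(\Q_2,\mathcal D_2)\cong[[\mathcal G]]\rtimes\bZ/2\bZ$. The corresponding statement for the groupoid with $x\mapsto-x$ adjoined is \cite[Proposition 5.5]{BT}.
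\end{rmk}

\section{Extensions of localized endomorphisms of $\cO_2$}\label{S:ext}

An endomorphism $s_i\mapsto ws_i$ of $\cO_2$ is \emph{localized} if the unitary $w$ lies in $\mathcal F^k=\operatorname{span}\{s_\mu s_\nu^*:|\mu|=|\nu|=k\}$ for some $k\ge1$. Here $s_\mu$ denotes a word of length $|\mu|$ in $s_1$ and $s_2$. In this section we determine which localized endomorphisms extend to $\Q_2$. We first check that Theorem~\ref{T:Q2} applies to their extensions.

\begin{prop}\label{P:localized}
Every extension of a localized endomorphism of $\cO_2$ to an endomorphism $\lambda$ of $\Q_2$ is polynomial.
\end{prop}

\begin{proof}
Put $U=\lambda(u)$ and $S_i=ws_i$, with $w\in\mathcal F^k$. Then $U=S_1S_2^*+S_2US_1^*$. The unitary $U$ is gauge invariant, as shown in \cite[Corollary 4.3]{OY}. Indeed, $X=\alpha_t(U)-U$ satisfies $X=S_2^jXS_1^{*j}$ for all $j$, so $\omega(X^*X)\le4\cdot2^{-j}$ by \eqref{E:KMS}.

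Let $Y_j$ be the span of the elements $s_\mu u^is_\nu^*$ with $|\mu|=|\nu|=j$ and $|i|\le1$. For $a,b\in\{1,2\}$ and $i\in\bZ$, the element $s_a^*u^is_b$ is either $0$ or $u^{i'}$ with $|i'|\le(|i|+1)/2$. So the finite-dimensional spaces $Y_j$ increase, and their union is dense in the gauge invariant subalgebra. The linear contraction $X\mapsto S_2^*XS_1$ fixes $U$, and it maps $Y_j$ into $Y_{j-1}$ for $j\ge k$. Approximating $U$ by elements of $\bigcup_jY_j$ and iterating, we conclude that $U\in Y_k$.
\end{proof}

Let $n>0$ be odd, and let $\Omega$ be a periodic orbit of the squaring map. Choose polynomial isometries $v_{\theta,j}\in\cO_2$, for $\theta\in\Omega$ and $0\le j<n$, whose range projections add up to $1$. For a digit $a\in\{0,1\}$ and a remainder $j$, write
\[
2j+a=cn+j',\qquad0\le j'<n .
\]
This is one step of binary long division by $n$, and the quotient $c$ lies in $\{0,1\}$. Recall that $u^0s=s_2$ and $u^1s=s_1$. Define
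\begin{equation}\label{E:rho}
\rho_{n,\Omega}(u^as)=\sum_{\theta\in\Omega}\sum_{j=0}^{n-1}\theta^c\,v_{\theta,j'}\,u^cs\,v_{\theta^2,j}^*\in\cO_2 .
\end{equation}
On the circle $x^n=\theta y$ we have $x^{2j+a}=\theta^cx^{j'}y^c$. Hence \eqref{E:rho} is the action \eqref{E:model} of $\lambda_{1/n,\Omega,1}$ in the basis \eqref{E:basis}. So $\rho_{n,\Omega}$ is an endomorphism of $\cO_2$ that extends to $\Q_2$, and we use the same symbol for this extension. The same computation shows that $\lambda_{1/n,\Omega,t}$ and $\lambda_{-1/n,\Omega,t}$ are equivalent to $\rho_{n,\Omega}\circ\alpha_t$ and $\sigma\circ\rho_{n,\Omega}\circ\alpha_t$, respectively.

\begin{theo}\label{T:ext}
Let $\lambda$ be a polynomial endomorphism of $\Q_2$ with $\lambda(\cO_2)\subseteq\cO_2$. Then
\begin{equation}\label{E:list}
\lambda=\Ad(W)\circ\bigoplus_i\sigma^{\varepsilon_i}\circ\rho_{n_i,\Omega_i}\circ\alpha_{t_i}
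\end{equation}
for a unitary $W\in\cO_2$. Consequently, a localized endomorphism of $\cO_2$ extends to $\Q_2$ if and only if it has the form \eqref{E:list}.
\end{theo}

\begin{proof}
The last sentence follows from the first assertion and Proposition~\ref{P:localized}, since every endomorphism of the form \eqref{E:list} extends.

Let $\pi$ be the canonical representation of $\Q_2$ on $L^2(\bT)$, given by $(uf)(y)=yf(y)$ and $(sf)(y)=f(y^2)$. The Hardy projection $\Pi$ commutes with $\pi(\cO_2)$. Since $[\Pi,\pi(u)]$ has rank one, $\Pi$ commutes with $\pi(\Q_2)$ modulo compact operators.

Write $\lambda$, up to equivalence, as a direct sum of irreducible endomorphisms $\lambda_{m/n,\Omega,F}$. Then $\pi\circ\lambda$ is a direct sum of representations on spaces $\cK=L^2(Z,\bC^r)$. On $\cK$, the operator $U=\pi\lambda(u)$ is multiplication by $x$, and $S=\pi\lambda(s)$ is given by $S\xi=F(\xi\circ\phi)$. This identification is implemented by a finite row of isometries in $\pi(\Q_2)$. So it carries $\Pi$, modulo compact operators, to the projection onto the closed span of the functions
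\[
x^jy^k1_{C_\theta}\epsilon_i\qquad(0\le j<n,\ k\ge0)
\]
in all the summands. On $C_\theta$, the operator $U^n$ is multiplication by $\theta y^m$. So for $\xi$ in a single summand $\cK$, the vectors $U^{nk}\xi$ tend weakly to zero as $|k|\to\infty$, and
\begin{equation}\label{E:limits}
\lim_{mk\to+\infty}\|\Pi U^{nk}\xi\|=\|\xi\|,\qquad\lim_{mk\to-\infty}\|\Pi U^{nk}\xi\|=0 .
\end{equation}

\textsf{Step 1: a wandering subspace.}
We use the Wold decomposition, as in \cite{LL12}. Put $S_i=\pi\lambda(s_i)$, and let $P$ be the strong limit of $S_1^kS_1^{*k}$. Then
\[
U(1-P)=\sum_{k\ge0}S_2^kS_1S_2^*S_1^{*k}.
\]
Since $\lambda(\cO_2)\subseteq\cO_2$, the projection $\Pi$ commutes with $P$ and with $U(1-P)$. Hence $\Pi U\xi=U\Pi\xi$ whenever $P\xi=0$.

Fix a summand $\cK$, and let $\cN=\bigcap_kS^k\cK$. The spaces $U^j\cN$, $j\in\bZ$, are mutually orthogonal. Also $P\cK=U^{-1}\cN$, because $S_1=U^{-1}SU$. If $\xi\in\cK$ is orthogonal to all the spaces $U^j\cN$, then $PU^j\xi=0$ for all $j$. So $\|\Pi U^j\xi\|$ does not depend on $j$, and \eqref{E:limits} gives $\xi=0$. Therefore
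\begin{equation}\label{E:wold}
\cK=\bigoplus_{j\in\bZ}U^j\cN .
\end{equation}

\textsf{Step 2: the summands.}
The unitary $U$ has finite spectral multiplicity on $\cK$. By \eqref{E:wold}, the $S$-invariant space $\cN$ is nonzero and finite-dimensional. So $F(\xi\circ\phi)=t\xi$ for some nonzero $\xi\in\cK$ and some $t\in\bT$. Then $\xi=tL_\phi(F^*\xi)$. The contraction argument in the proof of Theorem~\ref{T:Q2}(ii), applied in the $L^2$-norm, shows that $\xi$ is a polynomial.

Thus $\xi\xi^*$ is a nonzero solution of \eqref{E:cohom} with $F'=F$. By irreducibility it is a constant scalar. So $r=1$, and $F$ is cohomologous to $t$. We may take $F=t$. Then $\cN$ consists of the locally constant functions on $Z$. Now \eqref{E:wold} says that the powers of $x$ span $L^2(C_\theta)$, which means $|m|=1$. This proves \eqref{E:list} with a unitary $W\in\cP_2$.

\smallskip
\textsf{Step 3: the unitary lies in $\cO_2$.}
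For $t\in\bT$ let $\pi_t=\pi\circ\alpha_t$. The direct sum in \eqref{E:list} preserves $\cO_2$. So both $\Pi$ and $\pi_t(W)\Pi\pi_t(W)^*$ commute with $\pi_t\lambda(\cO_2)$. Their difference is compact and self-adjoint. Since $\cO_2$ has no nonzero finite-dimensional representation, the difference is zero.

This holds for all $t$, so $\pi(W')$ commutes with $\Pi$ for every homogeneous component $W'$ of $W$. Say $W'\in\cP_{k,l}$. For $|\mu|=k$ and $|\nu|=l$, the element $s_\mu^*W's_\nu$ is a trigonometric polynomial in $u$ whose image under $\pi$ commutes with $\Pi$. It is therefore a scalar. Hence $W'=\sum_{\mu,\nu}s_\mu(s_\mu^*W's_\nu)s_\nu^*$ lies in $\cO_2$.
\end{proof}

We close by marking the limits of these results.

\begin{rmk}
The word ``localized'' cannot be removed from Theorem~\ref{T:C}. Oyetunbi and Yang construct an extendable automorphism of $\cO_2$ that is not a product of inner automorphisms, gauge automorphisms and the flip-flop \cite[Theorem 5.2]{OY}. We do not know whether Proposition~\ref{P:localized} holds for every polynomial unitary $w\in\cO_2$. Also, Theorem~\ref{T:growth} depends on the orbits being trees. Its proof does not cover ring $C^*$-algebras with several independent multipliers.
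\end{rmk}

\end{document}
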